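\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Aut}{\mathrm{Aut}}
\DeclareMathOperator{\codim}{codim}

\title[Isotrivial surfaces with $p_g=q=2$]{A short proof of the classification of isotrivially fibred surfaces with $p_g=q=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Penegini classified the isotrivially fibred surfaces of general type with $p_g=q=2$ and counted their families, by means of a case analysis and of computer calculations. We give a short proof of the whole theorem, including the number of connected components of the moduli space, in which no computer is used. We also correct one dimension in the table.
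\end{abstract}

\maketitle

\section{Introduction}

The minimal surfaces of general type with $p_g=q=2$ have $\chi(\mathcal O_S)=1$, the least possible value, and they have not been classified. Many of the known examples come from quotients of products of curves.

A fibration of a surface over a curve is \emph{isotrivial} if its smooth fibres are mutually isomorphic. Following Catanese \cite{Ca00}, a surface is \emph{isogenous to a product} if it has the form $(C\times F)/G$, where both curves have genus at least $2$ and the finite group $G$ acts freely. It is of \emph{mixed} type if some element of $G$ exchanges the factors, and of \emph{unmixed} type otherwise. We always use the \emph{minimal realization}, in which the subgroup $G^\circ$ preserving the factors acts faithfully on each of them. An unmixed surface is \emph{generalized hyperelliptic} if $G$ acts freely on $C$ and $F/G\cong\PP^1$.

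The isotrivially fibred surfaces with $p_g=q=2$ were studied by Zucconi \cite{Zu}, and their classification was completed by Penegini \cite[Theorem 1.1]{Pe}. The purpose of this paper is to give a simpler proof of Penegini's theorem, which reads as follows.

\begin{theo}\label{main}
Let $S$ be a minimal surface of general type with $p_g=q=2$ which has an isotrivial fibration or is isogenous to a product of mixed type, and let $\alpha$ be its Albanese map.
\begin{enumerate}
\item If $\dim\alpha(S)=1$, then $S=(C\times F)/G$ is generalized hyperelliptic, and is described by a row GH of Table 1.
\item If $\dim\alpha(S)=2$, then one of the following holds:
\begin{itemize}
\item $S$ is isogenous to a product of unmixed type, as in a row UnMix of Table 1;
\item $S$ is isogenous to a product of mixed type, as in the row Mix of Table 1;
\item $S$ is the minimal resolution of a singular quotient $T=(C\times F)/G$, as in Table 2.
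\end{itemize}
\end{enumerate}
Every row occurs. The surfaces in a row of Table 1 form exactly $n$ connected components of the moduli space of surfaces of general type, and those in a row of Table 2 form one irreducible subvariety. The dimensions are given in the column $\dim$.
\end{theo}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
Type & $K_S^2$ & $g(F)$ & $g(C)$ & $G$ & $\mathbf m$ & $\dim$ & $n$\\ \hline
GH & 8 & 2 & 3 & $\Z_2$ & $(2^6)$ & 6 & 1\\
GH & 8 & 2 & 4 & $\Z_3$ & $(3^4)$ & 4 & 1\\
GH & 8 & 2 & 5 & $\Z_2\times\Z_2$ & $(2^5)$ & 5 & 2\\
GH & 8 & 2 & 5 & $\Z_4$ & $(2^2,4^2)$ & 4 & 1\\
GH & 8 & 2 & 6 & $\Z_5$ & $(5^3)$ & 3 & 1\\
GH & 8 & 2 & 7 & $\Z_6$ & $(2^2,3^2)$ & 4 & 1\\
GH & 8 & 2 & 7 & $\Z_6$ & $(3,6^2)$ & 3 & 1\\
GH & 8 & 2 & 9 & $\Z_8$ & $(2,8^2)$ & 3 & 1\\
GH & 8 & 2 & 11 & $\Z_{10}$ & $(2,5,10)$ & 3 & 1\\
GH & 8 & 2 & 13 & $\Z_2\times\Z_6$ & $(2,6^2)$ & 3 & 2\\
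GH & 8 & 2 & 7 & $S_3$ & $(2^2,3^2)$ & 4 & 1\\
GH & 8 & 2 & 9 & $Q_8$ & $(4^3)$ & 3 & 1\\
GH & 8 & 2 & 9 & $D_4$ & $(2^3,4)$ & 4 & 2\\
GH & 8 & 2 & 13 & $D_6$ & $(2^3,3)$ & 4 & 2\\
GH & 8 & 2 & 13 & $D_{4,3,-1}$ & $(3,4^2)$ & 3 & 1\\
GH & 8 & 2 & 17 & $D_{2,8,3}$ & $(2,4,8)$ & 3 & 1\\
GH & 8 & 2 & 25 & $G_{24}=\Z_2\ltimes(\Z_2^2\times\Z_3)$ & $(2,4,6)$ & 3 & 2\\
GH & 8 & 2 & 25 & $\SL(2,\FF_3)$ & $(3^2,4)$ & 3 & 1\\
GH & 8 & 2 & 49 & $\GL(2,\FF_3)$ & $(2,3,8)$ & 3 & 1\\ \hline
UnMix & 8 & 3 & 3 & $\Z_2\times\Z_2$ & $(2^2),(2^2)$ & 4 & 1\\
UnMix & 8 & 3 & 4 & $S_3$ & $(3),(2^2)$ & 3 & 1\\
UnMix & 8 & 3 & 5 & $D_4$ & $(2),(2^2)$ & 3 & 1\\ \hline
Mix & 8 & 3 & 3 & $\Z_4$ & -- & 3 & 1\\ \hline
\end{tabular}
\medskip
\caption{The column $\mathbf m$ gives the branching data of $F\to F/G$, followed by those of $C\to C/G$ when this covering is ramified.}
\end{table}

\begin{table}[ht]
\centering
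\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$K_S^2$ & $g(F)$ & $g(C)$ & $G$ & $\mathbf m$ & $\mathrm{Sing}(T)$ & $\dim$ & $n$\\ \hline
4 & 2 & 2 & $\Z_2$ & $(2^2),(2^2)$ & $4\times\frac12(1,1)$ & 4 & 1\\
4 & 3 & 3 & $D_4$ & $(2),(2)$ & $4\times\frac12(1,1)$ & 2 & 1\\
4 & 3 & 3 & $Q_8$ & $(2),(2)$ & $4\times\frac12(1,1)$ & 2 & 1\\
5 & 3 & 3 & $S_3$ & $(3),(3)$ & $\frac13(1,1)+\frac13(1,2)$ & 2 & 1\\
6 & 4 & 4 & $A_4$ & $(2),(2)$ & $2\times\frac12(1,1)$ & 2 & 1\\ \hline
\end{tabular}
\medskip
\caption{The singular quotients.}
\end{table}

One entry differs from \cite{Pe}. The dimension in the row GH with group $D_6$ is printed there as $3$. The correct value is $4$, as the dimension formula of \cite[\S5]{Pe} also shows.

The proof in \cite{Pe} first bounds the numerical data and then examines the possibilities one at a time. It relies on the inequalities of Debarre and Bogomolov--Miyaoka--Yau, on Zucconi's bound for the genus of the fibres, and on the list of possible singularities in \cite{MP}. A GAP program, written with Rollenske, settles several cases and computes the column $n$ of Table 1. We need none of these. They are replaced by two observations.

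First, if $C/G$ and $F/G$ are elliptic, the Chevalley--Weil formula shows that $G$ has at most one irreducible representation of dimension $d>1$, and then the Riemann--Hurwitz formula gives $d^2<|G|\le 4d$. This yields the rows UnMix and Table 2 together. Second, in the generalized hyperelliptic case $G$ is a subgroup of $\GL(2,\C)$. The monodromy of $C\to C/G$ has a single normal form in $\PGL(2,\C)$, and counting components comes down to keeping track of four signs.

Several ingredients are taken from earlier work. For abelian $G$, the remark that exactly one non-trivial character contributes to $p_g$ is Zucconi's \cite{Zu}. The groups with only one non-linear irreducible character were classified by Seitz \cite{Sei}, though we do not use his theorem. The actions on curves of genus $2$ are known from Bolza \cite{Bo} and Broughton \cite{Br}; we rederive them from the six branch points, as is done in \cite{Bo,Zu}. The argument for the mixed case is that of \cite{Pe}. Unramified coverings were classified topologically by Nielsen \cite{Ni} for cyclic groups, by Edmonds \cite{Ed} for abelian and split metacyclic groups, and by Le Fils \cite{LF} for finite subgroups of $\mathrm{SO}(3)$. The reduction to a cyclic quotient, or to $S_3$, in Step 1 of Proposition \ref{free} follows Livingston \cite[\S4]{Li}, who credits the cyclic reduction to Edmonds. The invariant in Step 3 is a concrete form of the class in $H_2(G,\Z)$ used in \cite{Ed}. All that we need from the papers named in this paragraph is proved below.

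Section 2 recalls the classical facts on Galois coverings and proves two lemmas on generators. Section 3 treats the generalized hyperelliptic and the mixed surfaces. Section 4 treats the case of two elliptic quotients. In Section 5 we count the families and find their dimensions, using, as \cite{Pe} does, Catanese's general results on moduli.

\medskip
\noindent\textbf{Notation and conventions.} We work over $\C$, and curves are smooth, connected and projective. We write $[a,b]=aba^{-1}b^{-1}$, and $G'$ for the commutator subgroup. The dihedral group $D_k$ has $k$ rotations and $k$ reflections; thus $D_1=\Z_2$, $D_2=\Z_2\times\Z_2$ and $D_3=S_3$. We put $D_{p,q,l}=\langle a,b\mid a^p=b^q=1,\ aba^{-1}=b^l\rangle$. In $G_{24}$ the acting involution exchanges the two factors of $\Z_2^2$ and inverts $\Z_3$; this is the group labelled $G(24,8)$ in \cite{Pe}. In branching data, exponents denote repetition.

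\section{Group theoretical preliminaries}

A \emph{$G$-curve} is a curve $X$ of genus at least $2$ with a faithful action of the finite group $G$. Suppose that $X/G$ has genus $g'$ and that $X\to X/G$ has $r$ branch points, with indices $m_1,\dots,m_r$. The monodromy of the covering is a \emph{generating vector of type} $(g'\mid m_1,\dots,m_r)$, that is, a system of generators
\[
(a_1,b_1;\dots;a_{g'},b_{g'}\mid c_1,\dots,c_r)
\]
of $G$ such that $c_j$ has order $m_j$ and $\prod_i[a_i,b_i]\prod_j c_j=1$. By the Riemann Existence Theorem every generating vector comes from a covering, and
\begin{equation}\label{RH}
2g(X)-2=|G|\Big(2g'-2+\sum_j\Big(1-\frac1{m_j}\Big)\Big).
\end{equation}
The non-trivial stabilizers of points are the conjugates of the groups $\langle c_j\rangle$. We denote by $N_X$ the normal subgroup which they generate.

The action of $G$ on $H^0(K_X)$ is faithful, because the quotient of $X$ by the kernel has the same genus as $X$. Let $\mu_X(V)$ be the multiplicity of an irreducible representation $V$ in $H^0(K_X)$. The trivial representation has multiplicity $g'$. For non-trivial $V$, the Chevalley--Weil formula \cite{CW} states that
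\[
\mu_X(V)=(g'-1)\dim V+\sum_{j,l}\lambda_{jl},
\]
where the numbers $e^{2\pi i\lambda_{jl}}$, with $0\le\lambda_{jl}<1$, are the eigenvalues of $c_j$ on $V$, counted with multiplicity. (The opposite orientation convention replaces $c_j$ by $c_j^{-1}$, which makes no difference below.) Hence, for non-trivial $V$,
\begin{gather}
\mu_X(V)\ge(g'-1)\dim V,\quad\text{with equality if and only if $N_X$ acts trivially on $V$;}\label{CW1}\\
\mu_X(V)+\mu_X(V^*)=\sum_j\codim V^{c_j}\quad\text{if } g'=1.\label{CW2}
\end{gather}

Two $G$-curves have the same \emph{topological type} if there is an equivariant orientation preserving homeomorphism between them. This happens exactly when their generating vectors are \emph{equivalent}, written $\sim$, under conjugation in $G$ and the mapping class group of the punctured quotient. We use the following Hurwitz moves (compare \cite{Po,Pe}):
\begin{itemize}
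\item[(H1)] replace one pair $(a_i,b_i)$ by $(a_ib_i^{\pm1},b_i)$ or by $(a_i,b_ia_i^{\pm1})$;
\item[(H2)] $(a,b;c,d)\mapsto(c,d;a,b)$;
\item[(H3)] $(a,b;c,d)\mapsto(aw^{-1},wbw^{-1};wc,d)$, where $w=d^{-1}aba^{-1}$;
\item[(H4)] $(a,b\mid c_1,c_2)\mapsto(wa,b\mid c_1,wc_2w^{-1})$, where $w=b^{-1}c_1$.
\end{itemize}
Each move is an automorphism of the free group on the letters (the last two fix $w$), and it sends the word $\prod[a_i,b_i]\prod c_j$ and each $c_j$ to a conjugate of itself. So it is induced by an orientation preserving homeomorphism, by the Dehn--Nielsen--Baer theorem \cite[Chapter 8]{FM}. An equivalence performed on the image of a vector in a quotient of $G$ can always be lifted to $G$.

Elementary matrices act transitively on the unimodular vectors of $(\Z_k)^2$. This gives a form of Euclid's algorithm:
\begin{itemize}
\item[(E)] if $\langle a,b\rangle=\langle t\rangle$ is cyclic, then moves (H1) take $(a,b)$ to $(t,1)$.
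\end{itemize}

\begin{lem}\label{pairs}
Let $H$ be a finite cyclic group or one of $D_2,D_3,D_4,D_6,Q_8,A_4,S_4$. Any two generating pairs of $H$ are related by moves {\rm(H1)} and simultaneous conjugations.
\end{lem}

\begin{proof}
The cyclic case is (E). Otherwise let $N$ be the group of rotations in $D_k$, a subgroup of order $4$ in $Q_8$ or $A_4$, or the subgroup $A_4$ in $S_4$. Fix a coset $t$ generating $H/N$. By (E) we may assume that our pair $(a,b)$ has $a\in t$ and $b\in N$. Since the pair generates $H$, the element $b$ is a generator of $N$ for $D_k$ and $Q_8$, an involution for $A_4$, and a $3$-cycle for $S_4$. In each of the listed groups these elements form one conjugacy class, so we may fix $b$.

As $(ba,b)$ is conjugate to $(ab,b)$, we may replace $a$ by any element of $\langle b\rangle a\langle b\rangle$. For $D_k$, $Q_8$ and $A_4$ this double coset is the whole of $t$. For $S_4$ it has nine elements, since $a$ does not normalize $\langle b\rangle$, so it consists of all the odd permutations which move the fixed point of $b$. In each case it contains every possible $a$.
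\end{proof}

\begin{lem}\label{handles}
For $H$ as in Lemma \ref{pairs}, all generating vectors of the form $(a,1;c,1)$ are equivalent. If $H=\langle t\rangle$ is cyclic, every generating vector of type $(2\mid-)$ is equivalent to $(t,1;1,1)$.
\end{lem}

\begin{proof}
By (E), (H3) and (E) again,
\[
(a,1;c,1)\sim(a,1;1,c)\sim(ac,1;c^{-1},c)\sim(ac,1;c,1).
\]
Together with (H2), this performs the moves (H1) on the pair $(a,c)$, and Lemma \ref{pairs} applies. If $H$ is cyclic, (E) brings every vector to the form $(a,1;c,1)$.
\end{proof}

\section{Surfaces isogenous to a product with $p_g=q=2$}

A surface $S$ of general type with an isotrivial fibration is birational to $T=(C\times F)/G$, where $C$ and $F$ are $G$-curves and the action is diagonal \cite[\S1]{Se}. The holomorphic forms on a resolution of $T$ are the invariant forms on $C\times F$. Therefore
\begin{equation}\label{pg}
q=g(C/G)+g(F/G),\qquad p_g=\sum_V\mu_C(V)\,\mu_F(V^*),
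\end{equation}
where $V$ runs over the irreducible representations of $G$. If the action is free, then $T$ is smooth with ample canonical class, so it is the minimal model, and
\begin{equation}\label{chi}
K_T^2=8\chi(\mathcal O_T)=\frac{8(g(C)-1)(g(F)-1)}{|G|}.
\end{equation}

Let $q=2$. After exchanging the curves if necessary, $(g(C/G),g(F/G))$ is $(2,0)$ or $(1,1)$. In the first case all holomorphic $1$-forms come from $C/G$, so $\dim\alpha(S)=1$. In the second case $S$ dominates the abelian surface $C/G\times F/G$, so $\dim\alpha(S)=2$. We treat the first case here and the second in Section 4.

\begin{prop}[cf. \cite{Zu}]\label{GH}
Suppose that $g(C/G)=2$ and $g(F/G)=0$. Then $p_g=2$ if and only if $g(F)=2$ and $G$ acts freely on $C$. In that case $g(C)=|G|+1$.
\end{prop}

\begin{proof}
The trivial representation does not occur in $H^0(K_F)$, so \eqref{CW1} and \eqref{pg} give
\[
p_g\ge\sum_V\dim V\cdot\mu_F(V^*)=g(F)\ge2.
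\]
The first inequality is an equality exactly when $N_C$ acts trivially on $H^0(K_F)$, that is, when $N_C=1$. The genus of $C$ is given by \eqref{RH}.
\end{proof}

\begin{prop}\label{genus2}
The $G$-curves $F$ of genus $2$ with $F/G\cong\PP^1$ have exactly the nineteen pairs $(G,\mathbf m)$ of the rows GH. Each pair corresponds to one topological type, up to $\Aut(G)$.
\end{prop}

\begin{proof}
The canonical map $F\to\PP^1$ is a double covering, branched over a set $W$ of six points. The action on $H^0(K_F)^*$ embeds $\Aut(F)$ in $\GL(2,\C)$. The hyperelliptic involution becomes $-1$, and $\Aut(F)/\{\pm1\}$ is the stabilizer of $W$ in $\PGL(2,\C)$. We denote images in $\PGL(2,\C)$ by a bar.

\smallskip
\textbf{Case $-1\in G$.} Here $(F,G)$ is determined by $(W,\bar G)$, and $F/G=\PP^1/\bar G$ is rational. The non-trivial finite subgroups of $\PGL(2,\C)$, up to conjugacy, and the lengths of their non-free orbits are
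\[
\Z_k:\ 1,1;\qquad D_k:\ 2,k,k;\qquad A_4:\ 4,4,6;\qquad S_4:\ 6,8,12;\qquad A_5:\ 12,20,30.
\]
The first two columns of Table 3 list all the ways of making a set of six points out of orbits.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{|c|c|c|c|l|}
\hline
$\bar G$ & orbits in $W$ & $\mathbf m$ & $G$ & relations\\ \hline
$1$ & six points & $(2^6)$ & $\Z_2$ & \\
$\Z_2$ & $1+1+2+2$ & $(2^2,4^2)$ & $\Z_4$ & \\
$\Z_3$ & $3+3$ & $(2^2,3^2)$ & $\Z_6$ & \\
$\Z_4$ & $1+1+4$ & $(2,8^2)$ & $\Z_8$ & \\
$\Z_5$ & $1+5$ & $(2,5,10)$ & $\Z_{10}$ & \\ \hline
$\Z_2$ & $2+2+2$ & $(2^5)$ & $\Z_2\times\Z_2$ & $x=-1,\ y^2=1$\\
$\Z_6$ & $6$ & $(2,6^2)$ & $\Z_2\times\Z_6$ & $x=-1,\ y^6=1$\\
$D_3$ & $6$ & $(2^3,3)$ & $D_6$ & $x^3=-1,\ y^2=(xy)^2=1$\\
$D_2$ & $2+4$ & $(2^3,4)$ & $D_4$ & $x^2=-1,\ y^2=(xy)^2=1$\\
$D_6$ & $6$ & $(2,4,6)$ & $G_{24}$ & $x^2=-1,\ y^2=(xy)^6=1$\\ \hline
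$D_2$ & $2+2+2$ & $(4^3)$ & $Q_8$ & $x^2=y^2=(xy)^2=-1$\\
$D_3$ & $3+3$ & $(3,4^2)$ & $D_{4,3,-1}$ & $x^2=y^3=(xy)^2=-1$\\
$D_4$ & $2+4$ & $(2,4,8)$ & $D_{2,8,3}$ & $x^2=y^4=-1,\ (xy)^2=1$\\
$A_4$ & $6$ & $(3^2,4)$ & $\SL(2,\FF_3)$ & $x^2=y^3=(xy)^3=-1$\\
$S_4$ & $6$ & $(2,3,8)$ & $\GL(2,\FF_3)$ & $x^4=y^3=-1,\ (xy)^2=1$\\ \hline
\end{tabular}
\medskip
\caption{The groups containing the hyperelliptic involution, in three blocks.}
\end{table}

The other columns follow from one remark. Let $p\in\PP^1$ have a stabilizer of order $e$ in $\bar G$. If $p\in W$, the preimage of this stabilizer in $G$ fixes the point above $p$, so it is cyclic and the branching index is $2e$. If $p\notin W$, the preimage is $\Z_e\times\{\pm1\}$ and the index is $e$. This gives $\mathbf m$, and it gives $G$ when $\bar G$ is cyclic.

If $\bar G$ is not cyclic, it has the presentation $\bar x^{e_1}=\bar y^{e_2}=(\bar x\bar y)^{e_3}=1$, where the three elements generate stabilizers of points in the three non-free orbits, taken in any order. Let $h$ be a lift of one of them, and $e$ the corresponding exponent. For even $e$, the remark shows that $h^e=-1$ if the orbit lies in $W$, and $h^e=1$ if it does not. For odd $e$, we choose the sign of $h^e$ by choosing the lift. We obtain the relations in the table, which present $G$ once $-1$ is declared a central involution.

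To recognize the groups, use the generators $x,-y$ for $D_{4,3,-1}$, the generators $xy,y$ for $D_{2,8,3}$, and the decomposition $\langle y\rangle\ltimes\langle -1,xy\rangle$ for $G_{24}$. In the last two rows take, over $\FF_3$, the matrix $y=\left(\begin{smallmatrix}-1&1\\0&-1\end{smallmatrix}\right)$ together with $x=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $x=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ respectively.

The normalizer of $\bar G$ permutes its non-free orbits of a given length transitively, so in each row we may fix the non-free orbits contained in $W$. The free orbits in $W$ vary in a connected configuration space. Hence each row is a connected family, and has one topological type up to $\Aut(G)$.

\smallskip
\textbf{Case $-1\notin G$.} Now $G\times\{\pm1\}$ is a group of Table 3 in which $-1$ is not a square. So $G\cong\bar G$ is $1$, $\Z_2$, $\Z_3$, $\Z_5$, $\Z_6$ or $S_3$. The first two fix a non-zero $1$-form, so their quotients are not rational. For $\Z_5$ the curve is $v^2=u^5+1$, with $G$ multiplying $u$ by the fifth roots of unity, and the type is $(0\mid5^3)$.

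In the other three cases we can choose coordinates so that $F$ is the curve $F_t\colon v^2=u^6+tu^3+1$, with $t\ne\pm2$, and $G$ is $\langle\sigma\rangle$, $\langle\sigma,\tau_\pm\rangle$ or (with $t=0$) $\langle\sigma,\varepsilon_\pm\rangle$, where
\[
\sigma(u,v)=(e^{2\pi i/3}u,v),\qquad \tau_\pm(u,v)=(1/u,\pm v/u^3),\qquad \varepsilon_\pm(u,v)=(-u,\pm v).
\]
The isomorphism $\varepsilon_+\colon F_t\to F_{-t}$ conjugates $\tau_+$ to $\tau_-$, and $\tau_+$ conjugates $\varepsilon_+$ to $\varepsilon_-$. Both normalize $\langle\sigma\rangle$. So we may take the sign $+$, and each group again gives one connected family. The automorphism $\sigma$ fixes the four points above $u=0,\infty$, so $\langle\sigma\rangle$ has type $(0\mid3^4)$. The involution induced by $\tau_+$ on $F/\langle\sigma\rangle\cong\PP^1$ fixes none of the four branch points, and the one induced by $\varepsilon_+$ fixes two. This gives $(0\mid2^2,3^2)$ for $S_3$ and $(0\mid3,6^2)$ for $\Z_6$.
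\end{proof}

Each of the nineteen groups is generated by two elements $a,c$, and the vector $(a,1;c,1)$ provides a curve $C$ as in Proposition \ref{GH}. Thus the rows GH are exactly the cases which occur. We turn to the mixed surfaces.

\begin{prop}\label{mixed}
The surfaces isogenous to a product of mixed type with $p_g=q=2$ are the quotients of $C\times C$ by the group $\Z_4$ generated by $(p,p')\mapsto(p',\sigma p)$, where $C$ has genus $3$ and $\sigma$ is an involution without fixed points. Their Albanese map is surjective.
\end{prop}

\begin{proof}
Let $g=g(C)$. The elements of $G\setminus G^\circ$ exchange the two summands of $H^0(\Omega^1_{C\times C})$, so $2=q=g(C/G^\circ)$. Formula \eqref{chi} holds for any free action and gives $|G^\circ|=(g-1)^2/2$, so $g$ is odd. By \eqref{RH} we have $g-1\ge|G^\circ|$, with equality only if $G^\circ$ acts freely on $C$. Hence $g=3$, and $G^\circ=\Z_2$ acts freely.

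After a suitable identification of the two factors, an element of $G\setminus G^\circ$ has the form $(p,p')\mapsto(p',\sigma p)$, with square $(\sigma,\sigma)\in G^\circ$. We have $\sigma\neq1$, for otherwise the diagonal would be fixed. So the action is as stated. Conversely such an action is free, because $(\sigma,\sigma)$ has no fixed points, and it gives $q=2$ and $\chi=1$. The quotient maps onto the symmetric square of $C/\langle\sigma\rangle$, hence onto the Jacobian of this curve.
\end{proof}

\section{Isotrivial fibrations}

In this section $C/G$ and $F/G$ are elliptic, and the action on $C\times F$ may or may not be free. The map $T\to C/G\times F/G$ is finite, so $T$ contains no rational curve. Hence its minimal resolution contains no $(-1)$-curve, and is the minimal model $S$.

\begin{theo}\label{elliptic}
Suppose that $g(C/G)=g(F/G)=1$. The surfaces with $p_g=2$ are described by the rows UnMix of Table 1 and by Table 2, and all these rows occur.
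\end{theo}

\begin{proof}
\textbf{Step 1: a distinguished representation.} Both coverings are ramified, so $N_C$ and $N_F$ are non-trivial. The trivial representation contributes $1$ to $p_g$ in \eqref{pg}. By \eqref{CW1}, another irreducible representation contributes if and only if both $N_C$ and $N_F$ act non-trivially on it, a condition which is preserved by duality. So, by \eqref{CW2}, $p_g=2$ is equivalent to the following statement.
\begin{itemize}
\item[$(*)$] There is exactly one irreducible $V$ on which both $N_C$ and $N_F$ act non-trivially, and $\sum_j\codim V^{c_j}=2$ for each of the two curves.
\end{itemize}
In this situation $V\cong V^*$ and $\mu_C(V)=\mu_F(V)=1$.

\smallskip
\textbf{Step 2: $G$ abelian.} Counting the characters which are non-trivial on both subgroups, we get
\[
1=|G|\Big(1-\frac1{|N_C|}-\frac1{|N_F|}+\frac1{|N_CN_F|}\Big)
\ge|G|\Big(1-\frac1{|N_C|}\Big)\Big(1-\frac1{|N_F|}\Big)\ge\frac{|G|}4 .
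\]
The character $V$ has order $2$, so $|G|$ is even. Thus either $G=N_C=N_F=\Z_2$, or equality holds throughout and $G=N_C\times N_F=\Z_2\times\Z_2$. In both cases every $c_j$ acts on $V$ as $-1$, and $(*)$ says that each covering has branching data $(2^2)$. The action on $C\times F$ is free in the second case only.

\smallskip
\textbf{Step 3: $G$ non-abelian.} The groups $G/N_C$ and $G/N_F$ are quotients of the fundamental group of an elliptic curve, so $G'\subset N_C\cap N_F$. By $(*)$, $V$ is then the only irreducible representation of dimension $d>1$, and
\[
|G|=d^2+|G/G'|>d^2\ge 2d .
\]
Moreover every linear character is trivial on $N_C$ or on $N_F$. The group of linear characters cannot be the union of two proper subgroups, so, after exchanging the curves if necessary, they are all trivial on $N_F$. Thus $N_F=G'$ and $H^0(K_F)=\C\oplus V$. Formula \eqref{RH} for $F$ becomes
\[
2d=|G|\sum_j\Big(1-\frac1{m_j}\Big).
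\]
The sum is less than $1$, so there is only one branch point. If $m$ is its index, then
\[
d^2<|G|=\frac{2dm}{m-1}\le4d .
\]
So $d$ is $2$ or $3$. For $d=2$ we find $G=S_3$ with $m=3$, or $G=D_4,Q_8$ with $m=2$. For $d=3$ we find $m=2$, $|G|=12$ and $|G/G'|=3$, so $G=A_4$.

In these four groups $V$ is faithful, and every non-trivial $c\in G'$ has order $m$ and satisfies $\codim V^c=2$. The elements with $\codim V^c=1$ are the reflections of $S_3$ and $D_4$; there are none in $Q_8$ and $A_4$, which act with determinant $1$. So $(*)$ holds in exactly two situations.
\begin{itemize}
\item The covering $C\to C/G$ has one branch point. Its monodromy is a commutator, so its index is $m$. The action on $C\times F$ is not free.
\item $G$ is $S_3$ or $D_4$, and $C\to C/G$ has two branch points whose monodromies are reflections. These lie outside $N_F=G'$, so the action on $C\times F$ is free.
\end{itemize}

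\smallskip
\textbf{Step 4: existence and invariants.} All the curves required in Steps 2 and 3 exist. For one branch point take the vector $(a,b\mid[a,b]^{-1})$, where $a,b$ generate $G$. For two branch points write $G=D_k$, with $k\le 4$, and take $(\rho,1\mid s,s)$, where $\rho$ generates the rotations and $s$ is a reflection. (For $G=N_C\times N_F$, the group of rotations is $N_F$ for the curve $C$, and $N_C$ for the curve $F$.) The genera follow from \eqref{RH}. The three free actions are the rows UnMix.

In the other five cases each covering has $r$ branch points of the same prime index $m$. On either curve, the non-trivial stabilizers are the $\nu$ subgroups of order $m$ of $N_C=N_F$. These are conjugate, with $\nu=3$ for $A_4$ and $\nu=1$ otherwise. Each of them fixes $r|G|/(m\nu)$ points on each curve, and the non-free orbits on $C\times F$ have length $|G|/m$. So $T$ has $r^2|G|/(m\nu)$ singular points. For $\Z_2,D_4,Q_8,S_3,A_4$ this number is $4,4,4,2,2$ respectively.

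If $m=2$ the singular points are of type $\frac12(1,1)$. For $S_3$, a transposition inverts a $3$-cycle and exchanges its two fixed points on each curve. The $3$-cycle therefore rotates by opposite angles at these two points, and the singularities are $\frac13(1,1)+\frac13(1,2)$.

The map $C\times F\to T$ is unramified outside a finite set, so $K_T^2=8(g(C)-1)(g(F)-1)/|G|$, which is $4,4,4,\frac{16}3,6$ respectively. Resolving a rational double point does not change $K^2$. The point $\frac13(1,1)$ is resolved by a $(-3)$-curve with discrepancy $-\frac13$, which lowers $K^2$ by $\frac13$. Hence $K_S^2=4,4,4,5,6$. These minimal surfaces have $K_S^2>0$ and $p_g>0$, so they are of general type.
\end{proof}

\section{Moduli Spaces}

It remains to establish the columns $\dim$ and $n$. The $G$-curves of a fixed topological type are parametrized, with countable fibres, by a Teichm\"uller space, which is a connected manifold of dimension $3g'-3+r$. We use the following general results.

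\begin{theo}[Catanese]\label{cat}
Fix $G$ and the topological types of the $G$-curves $C$ and $F$; in the mixed case, fix the topological type of the free action on $C\times C$. The resulting surfaces of general type form an irreducible subvariety of the moduli space. If the action on the product is free, this subvariety is a connected component, and each of its surfaces has a unique minimal realization.
\end{theo}

See \cite[Proposition 3.13, Theorems 4.14 and 5.4]{Ca00}, and the correction concerning orientations in \cite[Theorem 3.3]{Ca03}.

A surface $S$ determines the curves with their actions up to countably many choices. In the free case this follows from the uniqueness just stated. In general, $C$ and $F$ are the general fibres of two fibrations of $S$, a fibration is determined by the numerical class of its fibre, and $\Aut(C)$ and $\Aut(F)$ are finite. So the dimension of the subvariety is the sum of the numbers $3g'-3+r$ for the two curves, or this number for $C\to C/G^\circ$ in the mixed case. It is $3$ for the row Mix. In every other row the two genera $g'$ add up to $2$, so the dimension is the total number of branch points. This is the column $\dim$.

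To find $n$ we count topological types, beginning with the rows GH.

\begin{prop}\label{free}
Let $G\subset\GL(2,\C)$ be one of the groups of Proposition \ref{genus2}. If $G$ is in the middle block of Table 3, its generating vectors of type $(2\mid-)$ form two equivalence classes, and no automorphism of $G$ exchanges them. Otherwise they form one class.
\end{prop}

\begin{proof}
\textbf{Step 1: every vector $(a,b;c,d)$ is equivalent to one with $\bar b=\bar d=1$.}
Two elements of $G$ commute if and only if their images generate a cyclic subgroup of $\bar G$. Indeed the kernel of $G\to\bar G$ is central, and commuting matrices of finite order are simultaneously diagonalizable. Since $[a,b][c,d]=1$, if one of the groups $\langle\bar a,\bar b\rangle$ and $\langle\bar c,\bar d\rangle$ is cyclic then so is the other, and (E) gives $\bar b=\bar d=1$. So it suffices to make one of them cyclic. There is nothing to do if $\bar G$ is cyclic.

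Let $\bar G$ be $D_k$ or $A_4$, and let $N$ be the group of rotations or the Klein subgroup respectively. By Lemma \ref{handles} for the cyclic group $\bar G/N$, we may assume that $\bar a\notin N$ and $\bar b,\bar c,\bar d\in N$. For $D_k$, the group $\langle\bar c,\bar d\rangle$ is cyclic. For $A_4$ we have $[\bar c,\bar d]=1$, so $\bar b\in N$ commutes with the $3$-cycle $\bar a$, and $\bar b=1$.

In particular, taking $G=\bar G=S_3$ and using Lemma \ref{handles}, we see that all generating vectors of $S_3$ of type $(2\mid -)$ are equivalent.

Finally let $\bar G=S_4$, with Klein subgroup $K$. By what we have just seen for $S_4/K\cong\Aut(K)\cong S_3$, we may assume that $\bar b,\bar d\in K$ and that $\bar a,\bar c$ act on $K$ as two different involutions. The element $[\bar a,\bar b]=[\bar c,\bar d]^{-1}$ of $K$ is fixed by both involutions, so it is trivial. If neither of the two commuting pairs generates a cyclic group, then after renumbering the letters
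\[
(\bar a,\bar b;\bar c,\bar d)=\big((12),(12)(34);(13),(13)(24)\big).
\]
Apply (H3). Here $\bar w=(14)(23)$, so $\bar b$ is unchanged and $\bar a$ becomes a $4$-cycle with square $\bar b$. Now $\langle\bar a,\bar b\rangle$ is cyclic.

\smallskip
\textbf{Step 2: the signs.} The proposition holds for cyclic $G$ by Lemma \ref{handles}, and for $S_3$ by Step 1. The remaining groups form the last two blocks of Table 3, and have generators $x,y$ with $-1\in\langle x\rangle$. By Step 1 and Lemma \ref{handles} for $\bar G$, every vector is equivalent to one with
\[
a=\pm x,\qquad b=\pm1,\qquad c=\pm y,\qquad d=\pm1 .
\]
If $-1\in\langle a\rangle$, moves (H1) change the sign of $b$ and nothing else.

Suppose that $b=d=1$. Then $-1\in\langle a\rangle$. This is clear if $a=x$, or if $x$ has order $4$ or $8$. Otherwise $a=-x$ and $G$ is $\Z_2\times\Z_2$, $\Z_2\times\Z_6$ or $D_6$, and then $a$ and $c$ would generate a subgroup of index $2$. So we can always arrange that $(b,d)\neq(1,1)$.

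The moves (H1) and (H3) allow us to multiply $(a,c)$ by $(b,1)$, $(1,d)$ and $(bd,bd)$, leaving $b$ and $d$ unchanged. As $(b,d)\ne(1,1)$, these generate all four changes of sign. So we can make $a=x$ and $c=y$, and then $b=1$. Every vector is therefore equivalent to
\[
\mathcal V_+=(x,1;y,1)\qquad\text{or}\qquad\mathcal V_-=(x,1;y,-1).
\]
In the last block $-1\in\langle y\rangle$, so $\mathcal V_+\sim\mathcal V_-$ by (H1).

\smallskip
\textbf{Step 3: the middle block.} A vector defines a homomorphism from the fundamental group of a curve of genus $2$ to $G$. For $\mathcal V_+$ this homomorphism factors through a free group, and this property is preserved by equivalence and by $\Aut(G)$. We show that it fails for $\mathcal V_-$.

By the relations in Table 3, $G$ maps onto $D_k$, with $k=2$ in the first three rows of the block and $k=4$ in the last two, so that $x$ goes to a rotation of order $k$, $y$ to a reflection, and $-1$ to the half-turn. A homomorphism to $D_k$ which factors through a free group lifts to the central extension $D_{2k}\to D_k$. But in any lift of the image of $\mathcal V_-$, the second entry is central, while the last two are a reflection and a quarter-turn, which do not commute. So the product of the two commutators is not $1$.
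\end{proof}

\begin{prop}\label{onetype}
In each case of Theorem \ref{elliptic}, the pair of topological types of $C$ and $F$ is unique up to the simultaneous action of $\Aut(G)$.
\end{prop}

\begin{proof}
A vector $(a,b\mid c)$ is determined by the generating pair $(a,b)$. So, by Lemma \ref{pairs}, each of our groups has only one topological type with one branch point.

Consider a vector $(a,b\mid c_1,c_2)$. As in Step 4 of Theorem \ref{elliptic}, $G=D_k$ has group of rotations $\langle\rho\rangle$, and $c_1,c_2$ are reflections. By (E) in $G/\langle\rho\rangle$ we may assume that $b$ is a rotation. Then $b^{-1}c_1$ is a reflection, so after applying (H4) if necessary, $a$ is a rotation too. Now $[a,b]=1$, so $c_1=c_2=:s$. Since $a,b,s$ generate $G$, we have $\langle a,b\rangle=\langle\rho\rangle$, and (E) gives the vector $(\rho,1\mid s,s)$.

For $G=\Z_2$ and $G=N_C\times N_F$, the element $s$ is the generator of $N_C$ or of $N_F$, so both types are determined. For $S_3$ and $D_4$, any two reflections are related by an automorphism fixing $\rho$, and this automorphism preserves the unique type of $F$.
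\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Sections 3 and 4 give the list of surfaces, their existence, their invariants and the dimension of their Albanese images. The column $\dim$ was computed above. We obtain $n$ from Theorem \ref{cat}.

In a row GH we may fix the topological type of $F$, by Proposition \ref{genus2}. Proposition \ref{free} then leaves one type for $C$, except for $\Z_2\times\Z_2$, $\Z_2\times\Z_6$, $D_4$, $D_6$ and $G_{24}$, where it leaves two. These two give different components, because the minimal realization is unique, $g(C)\ne g(F)$, and no automorphism of $G$ exchanges the two types.

For the rows UnMix and for Table 2 we have $n=1$ by Proposition \ref{onetype}. In the row Mix the action is determined by the $\Z_2$-curve $C$ of Proposition \ref{mixed}, whose topological type is unique by Lemma \ref{handles}. So $n=1$ in this row as well.
\end{proof}

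\begin{thebibliography}{Ca00}

\bibitem[Bo]{Bo} O. Bolza, \emph{On binary sextics with linear transformations into themselves}, Amer. J. Math. 10 (1887), 47--70.

\bibitem[Br]{Br} S. A. Broughton, \emph{Classifying finite group actions on surfaces of low genus}, J. Pure Appl. Algebra 69 (1991), 233--270.

\bibitem[Ca00]{Ca00} F. Catanese, \emph{Fibred surfaces, varieties isogenous to a product and related moduli spaces}, Amer. J. Math. 122 (2000), 1--44.

\bibitem[Ca03]{Ca03} F. Catanese, \emph{Moduli spaces of surfaces and real structures}, Ann. of Math. 158 (2003), 577--592.

\bibitem[CW]{CW} C. Chevalley, A. Weil, \emph{\"Uber das Verhalten der Integrale 1. Gattung bei Automorphismen des Funktionenk\"orpers}, Abh. Math. Sem. Univ. Hamburg 10 (1934), 358--361.

\bibitem[Ed]{Ed} A. L. Edmonds, \emph{Surface symmetry I, II}, Michigan Math. J. 29 (1982), 171--183, and 30 (1983), 143--154.

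\bibitem[FM]{FM} B. Farb, D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[LF]{LF} T. Le Fils, \emph{Holonomy of complex projective structures on surfaces with prescribed branch data}, arXiv:2103.11451.

\bibitem[Li]{Li} C. Livingston, \emph{Maps of surface groups to finite groups with no simple loops in the kernel}, arXiv:math/0002162.

\bibitem[MP]{MP} E. Mistretta, F. Polizzi, \emph{Standard isotrivial fibrations with $p_g=q=1$, II}, J. Pure Appl. Algebra 214 (2010), 344--369.

\bibitem[Ni]{Ni} J. Nielsen, \emph{Die Struktur periodischer Transformationen von Fl\"achen}, Danske Vid. Selsk. Mat.-Fys. Medd. 15 (1937), 1--77.

\bibitem[Pe]{Pe} M. Penegini, \emph{The classification of isotrivially fibred surfaces with $p_g=q=2$}, with an appendix by S. Rollenske, Collect. Math. 62 (2011), 239--274. References are to arXiv:0904.1352.

\bibitem[Po]{Po} F. Polizzi, \emph{On surfaces of general type with $p_g=q=1$ isogenous to a product of curves}, Comm. Algebra 36 (2008), 2023--2053.

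\bibitem[Sei]{Sei} G. Seitz, \emph{Finite groups having only one irreducible representation of degree greater than one}, Proc. Amer. Math. Soc. 19 (1968), 459--461.

\bibitem[Ser]{Se} F. Serrano, \emph{Isotrivial fibred surfaces}, Ann. Mat. Pura Appl. 171 (1996), 63--81.

\bibitem[Zu]{Zu} F. Zucconi, \emph{Surfaces with $p_g=q=2$ and an irrational pencil}, Canad. J. Math. 55 (2003), 649--672; arXiv:math/0110204.

\end{thebibliography}

\end{document}
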